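\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2cm]{geometry}

\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Full}{\mathrm{Full}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ima}{\mathrm{Im}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\genset}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Lengths of words for singular transformations\\ over arbitrary generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
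Given a generating set $A$ of the full transformation monoid $T_n$, let $\ell(A,\alpha)$ be the least number of factors needed to write $\alpha \in T_n$ as a product of elements of $A$. The maximum of $\ell(A,\alpha)$ over all $A$ is Salomaa's \emph{complete depth} of $\alpha$. A polynomial bound for permutations is a well-known conjecture of Babai and Seress, and a quadratic bound is known for constant maps. For singular transformations of large rank, the best available bound was the quasipolynomial one inherited from the symmetric group. In this paper, we prove that every singular transformation has complete depth $O(n^3 \log n)$, and that a word of polynomial length for it can be found in expected polynomial time. We also prove that the semigroup $\Sing_n$ of singular transformations has diameter $O(n^2 \log n)$ with respect to every one of its generating sets. This is the analogue of the Babai--Seress conjecture for $\Sing_n$, with the optimal exponent. Finally, we obtain polynomial bounds for the non-units of the partial transformation, Brauer and partition monoids.
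\end{abstract}

\section{Introduction}

For an integer $n \ge 3$, write $T_n$ for the monoid of all transformations of $[n] := \{1, \dots, n\}$, write $S_n$ for its group of units, and put $\Sing_n := T_n \setminus S_n$. Maps act on the right. The \emph{rank} of $\alpha$ is $\rk(\alpha) := |\Ima(\alpha)|$, and its \emph{kernel} is the equivalence relation $\ker(\alpha) := \{ (u,v) : u\alpha = v\alpha \}$. For distinct $a,b \in [n]$, the \emph{arc} $(a \to b)$ is the idempotent that sends $a$ to $b$ and moves no other point.

For a subset $A$ of a semigroup and $\alpha \in \genset{A}$, let $\ell(A,\alpha)$ be the length of a shortest word over $A$ whose value is $\alpha$. Words never contain inverses, and the empty word acts as the identity. We use the same symbol for a word and its value.

\begin{definition}
A set $A \subseteq T_n$ \emph{covers} $\Sing_n$ if $\Sing_n \subseteq \genset{A}$. In this case, put
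\[ \ell(A) := \max \{ \ell(A,\alpha) : \alpha \in \Sing_n \}. \]
\end{definition}

The generating sets of $T_n$ and those of $\Sing_n$ are the main examples. For the set of all arcs, the value of $\ell(A)$ is a classical result of Howie and Iwahori.

\begin{theorem}[\cite{H80,I77}] \label{th:HI}
The set $A$ of all arcs generates $\Sing_n$, and $\ell(A) = \lfloor 3(n-1)/2 \rfloor$.
\end{theorem}

Cameron, Castillo-Ramirez, Gadouleau and Mitchell \cite{CCGM} studied the sets of arcs given by the edges of a digraph. Among other results, they obtained quadratic bounds for strong tournaments, which give the smallest sets of arcs generating $\Sing_n$. Here we put no condition on the shape of the generators.

Salomaa \cite{S03} introduced the \emph{complete depth} of a transformation,
\[ \ell_{\max}(\alpha) := \max \{ \ell(A,\alpha) : \genset{A} = T_n \}, \]
and began the study of how large it can be. Some requirement on $\genset{A}$ is needed for words to be short: over arbitrary subsets of $T_n$, the largest value of $\ell(A,\alpha)$ is $2^{n + o(n)}$, as shown by Panteleev \cite{P15} (see also \cite{R25}). The basic question about complete depth is the following.

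\begin{problem} \label{pr:depth}
Is $\ell_{\max}(\alpha)$ bounded by a polynomial in $n$, uniformly in $\alpha$?
\end{problem}

For permutations, Problem \ref{pr:depth} amounts to the conjecture of Babai and Seress \cite{BS88} that all connected Cayley graphs of $S_n$ have polynomial diameter, since forbidding inverses has only a polynomial cost \cite{B06}. The conjecture is open; the best published bound is that of Helfgott and Seress \cite{HS14},
\begin{equation} \label{eq:HS}
\exp \left( O( (\log n)^4 \log\log n ) \right),
\end{equation}
which depends on the classification of finite simple groups (see \cite{EMST} for a recent account). At the other extreme, Gonze, Gusev, Gerencs\'er, Jungers and Volkov treated constant maps, under the name of the \emph{hybrid Babai--\v{C}ern\'y problem}.

\begin{theorem}[\cite{GGGJV}] \label{th:constants}
Over any generating set of $T_n$, some word of length at most $2n^2 - 6n + 5$ is a constant map. There is a generating set of $T_n$ over which no word of length less than $n(n-1)/2$ is a constant map.
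\end{theorem}

The upper bound was lowered to $2n^2 - 7n + 7$ by Zhu \cite{Z24}. For transformations of rank $r$, a search through pairs and $r$-tuples of points gives $\ell_{\max}(\alpha) = O(n^3 + n^r)$. For large rank, we know of no earlier bound better than \eqref{eq:HS}, which passes from $S_n$ to $T_n$ because every arc has the form $g c g'$, with $g,g' \in S_n$ and $c$ any given generator of rank $n-1$. Nor do we know of an earlier polynomial bound for arbitrary generating sets of $\Sing_n$.

In Section \ref{sec:short}, we solve Problem \ref{pr:depth} for all singular transformations, by proving that
\begin{align*}
\ell(A) &\le 72\, n^3 \ln(2n) &&\text{for every $A$ that covers $\Sing_n$},\\
\ell(A) &\le 144\, n^2 \ln(2n) &&\text{for every $A$ that generates $\Sing_n$}.
\end{align*}
The proof does not use the classification, and it leaves the case of permutations open. In Section \ref{sec:other}, we give a version of the argument for abstract finite semigroups and apply it to three further families of monoids. In Section \ref{sec:long}, we turn to lower bounds, which show that the second estimate is sharp up to the logarithm, and we state a conjecture.

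Our starting point is the method used for tournaments in \cite{CCGM}: first produce the right kernel, and then rearrange the image through an unoccupied vertex, simulating each missing arc by a short word. For general $A$, there is no evident short word for any arc. However, a map of rank $n-1$ that identifies $x$ and $y$ is injective both on $[n] \setminus \{x\}$ and on $[n] \setminus \{y\}$, and the quotient of these two restrictions is the restriction of an arc, whatever the map does to the other points. So arcs can be simulated if inverses are allowed, and we remove the inverses afterwards. That inverses can be removed cheaply in a finite group is an idea of Babai \cite{B06}. To obtain our exponents we compare a random walk with the random transposition walk, following Diaconis and Saloff-Coste \cite{DSC93} and Diaconis and Shahshahani \cite{DS81}. Groups arising from closed walks of an unoccupied vertex are familiar from Wilson's work on graph puzzles \cite{W74}.

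\section{Short words for singular transformations} \label{sec:short}

Throughout this section, $A$ covers $\Sing_n$. For $x \in [n]$, put $I_x := [n] \setminus \{x\}$; we think of $x$ as a hole. Say that a transformation \emph{merges exactly} $\{x,y\}$ if it has the same kernel as $(x \to y)$.

\begin{definition}
The \emph{hole digraph} $D_A$ has vertex set $[n]$, and has an edge $(x,y)$, for $x \ne y$, whenever $I_x a = I_y$ for some $a \in A$. Let $h(A) := \diam(D_A)$. Let $k(A)$ be the least integer such that, for each $2$-subset $\{x,y\}$ of $[n]$, some word of length at most $k(A)$ merges exactly $\{x,y\}$. Finally, let
\[ \Delta(A) := k(A) + 2h(A). \]
\end{definition}

If $A$ is the set of arcs of a digraph $D$, then $D_A$ is $D$ with its edges reversed. We shall see that $\Delta(A)$ determines $\ell(A)$ up to a factor $O(n \log n)$.

\begin{theorem} \label{th:main}
Let $n \ge 3$, and let $A \subseteq T_n$ cover $\Sing_n$. Then
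\begin{equation} \label{eq:main}
\tfrac{1}{3} \Delta(A) \le \ell(A) \le 72\, n \ln(2n)\, \Delta(A).
\end{equation}
In particular:
\begin{description}
\item[(i)] $\ell(A) \le 72\, n^3 \ln(2n)$, and so $\ell_{\max}(\alpha) \le 72\, n^3 \ln(2n)$ for every $\alpha \in \Sing_n$.
\item[(ii)] If $\genset{A} = \Sing_n$, then $\ell(A) \le 144\, n^2 \ln(2n)$.
\end{description}
\end{theorem}

\begin{remark}
The set of all arcs has $\Delta(A) = 3$. By Theorem \ref{th:HI}, the factor $n \ln(2n)$ in \eqref{eq:main} cannot be replaced by $o(n)$.
\end{remark}

\subsection{Holes and kernels}

\begin{lemma} \label{le:parameters}
The digraph $D_A$ is strongly connected, and
\[ h(A) \le \min\{ n-1, \ell(A) \}, \qquad k(A) \le \min\left\{ \tbinom{n}{2}, \ell(A) \right\}. \]
If $A \subseteq \Sing_n$, then $k(A) = 1$.
\end{lemma}

\begin{proof}
Let $x \ne y$, and write $(y \to x) = a_1 \cdots a_l$ with $a_i \in A$ and $l \le \ell(A)$. This word merges exactly $\{x,y\}$, so $k(A) \le \ell(A)$. It also maps $I_x$ bijectively onto $I_y$. Hence each of its prefixes is injective on $I_x$, and maps $I_x$ onto some $I_z$. The successive values of $z$, with consecutive repetitions removed, form a walk from $x$ to $y$ in $D_A$. Thus $D_A$ is strongly connected, and both bounds on $h(A)$ follow.

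Let $a_s$ be the first singular letter of the word, and put $g := a_1 \cdots a_{s-1} \in S_n$. The kernel of $g a_s$ is nontrivial and is contained in that of $(y \to x)$, so the two kernels are equal. Therefore $a_s$ merges exactly $\{x,y\}g$. Let $g'$ be a shortest word over $A \cap S_n$ with $\{x,y\}g' = \{x,y\}g$. Its prefixes send $\{x,y\}$ to distinct $2$-subsets, so its length is at most $\binom{n}{2} - 1$. The word $g' a_s$ merges exactly $\{x,y\}$, whence $k(A) \le \binom{n}{2}$. If $A \subseteq \Sing_n$, then $g'$ is empty.
\end{proof}

The next lemma replaces the lemma of \cite{CCGM} that realises any kernel over a strong tournament.

\begin{lemma} \label{le:kernel}
For any $\alpha \in \Sing_n$, there is a word $\beta$ of length at most $(n - \rk(\alpha))\, k(A)$ with $\ker(\beta) = \ker(\alpha)$.
\end{lemma}

\begin{proof}
Start with the empty word. Given a word $\beta$ with $\ker(\beta) \subsetneq \ker(\alpha)$, choose $u,v$ with $u\alpha = v\alpha$ and $u\beta \ne v\beta$, and append a word of length at most $k(A)$ that merges exactly $\{u\beta, v\beta\}$. This unites the kernel classes of $u$ and $v$ and changes no other class, so the new kernel is still contained in $\ker(\alpha)$. Equality is reached after $n - \rk(\alpha)$ steps.
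\end{proof}

\subsection{Closed walks and triangles}

Put $m := n-1$ and $I := I_n = [m]$. By Lemma \ref{le:parameters}, we may fix the following words over $A$.
\begin{itemize}
\item For each $x \in [n]$, fix words $\sigma_x$ and $\sigma'_x$ of length at most $h(A)$ with $I \sigma_x = I_x$ and $I_x \sigma'_x = I$. Let $p_x : I \to I_x$ be the bijection obtained by restricting $\sigma_x$.
\item For each $2$-subset $\{x,y\}$, fix one word $\kappa_{xy} = \kappa_{yx}$ of length at most $k(A) + h(A)$ that merges exactly $\{x,y\}$ and has image $I$. To obtain it, take a shortest word merging exactly $\{x,y\}$; its image is some $I_z$, and we append $\sigma'_z$.
\end{itemize}
The set $I_x$ meets each kernel class of $\kappa_{xy}$ once, so $\kappa_{xy}$ maps $I_x$ bijectively onto $I$. Hence, for each \emph{ordered} pair $(x,y)$ of distinct points, the word $\sigma_x \kappa_{xy}$ has length at most $\Delta(A)$ and permutes $I$. Define elements of $S_m$ by
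\[ g_{xy} := (\sigma_x \kappa_{xy})|_I, \qquad t_{xy} := g_{xy}\, g_{yx}^{-1}. \]
We have no control over the individual permutations $g_{xy}$, but the choices made above cancel around a triangle.

\begin{lemma} \label{le:triangle}
For distinct $x,y,z \in [n]$, the product $t_{xy}\, t_{yz}\, t_{zx}$ is the transposition of $y p_x^{-1}$ and $z p_x^{-1}$. If $(x,y,z)$ is a uniformly random triple of distinct points, then this product is a uniformly random transposition of $S_m$.
\end{lemma}

\begin{proof}
Let $e_{xy} : I_x \to I_y$ be the bijection obtained by restricting the arc $(y \to x)$. Since $\kappa_{xy}$ identifies $x$ and $y$, we have $(y \to x) \kappa_{xy} = \kappa_{xy} = \kappa_{yx}$. Thus, as maps on $I$,
\[ g_{xy} = p_x \kappa_{xy} = p_x e_{xy} \kappa_{yx} = p_x e_{xy} p_y^{-1} g_{yx}. \]
It follows that $t_{xy} = p_x e_{xy} p_y^{-1}$, and so
\[ t_{xy}\, t_{yz}\, t_{zx} = p_x \, (e_{xy} e_{yz} e_{zx}) \, p_x^{-1}. \]
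The middle factor is the restriction of $(y \to x)(z \to y)(x \to z)$ to $I_x$. It exchanges $y$ and $z$ and fixes the other points of $I_x$, which proves the first assertion. Conditionally on $x$, the set $\{y,z\} p_x^{-1}$ is a uniformly random $2$-subset of $I$, which proves the second.
\end{proof}

\subsection{Words without inverses}

By Lemma \ref{le:triangle}, every element of $S_m$ is a product of fewer than $6m$ factors $g_{xy}^{\pm 1}$. We now show that $O(m \log m)$ factors $g_{xy}$ are enough.

For a partition $\lambda = (\lambda_1 \ge \lambda_2 \ge \cdots)$ of $m$, let $\rho_\lambda$ be the corresponding irreducible unitary representation of $S_m$, acting on row vectors. Its dimension $d_\lambda$ is the number of standard tableaux of shape $\lambda$, and $\rho_{(m)}$ is trivial. By a formula of Frobenius (see \cite{DS81}), the average of $\rho_\lambda(\tau)$ over all transpositions $\tau$ is the scalar matrix with eigenvalue
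\[ r_\lambda := \binom{m}{2}^{-1} \sum_{i} \sum_{j=1}^{\lambda_i} (j - i). \]
The double sum is at most $\sum_i \binom{\lambda_i}{2} \le m(\lambda_1 - 1)/2$. Therefore
\begin{equation} \label{eq:ratio}
1 - r_\lambda \ge \frac{m - \lambda_1}{m-1}.
\end{equation}
If $\lambda_1 = m-j$, a standard tableau of shape $\lambda$ is determined by the set of $j$ entries below its first row and by a standard tableau of shape $(\lambda_2, \lambda_3, \dots)$. Since $\sum_{\mu \vdash j} d_\mu^2 = j!$, this gives the usual estimate
\begin{equation} \label{eq:dimensions}
\sum_{\lambda \,:\, \lambda_1 = m-j} d_\lambda^2 \le \binom{m}{j}^2 j! \le \frac{m^{2j}}{j!}.
\end{equation}

\begin{lemma} \label{le:positive}
Let $N := \lceil 36 (m-1) \ln(2m^2) \rceil$, and let $(x_1,y_1), \dots, (x_N,y_N)$ be independent, uniformly random ordered pairs of distinct points of $[n]$. Then, for every $g \in S_m$,
\[ \Pr\left( g_{x_1 y_1} \cdots g_{x_N y_N} = g \right) > \frac{1}{3\, m!}. \]
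In particular, every element of $S_m$ is a product of $N$ of the permutations $g_{xy}$.
\end{lemma}

\begin{proof}
Let $(x,y,z)$ be a uniformly random triple of distinct points, and put $M_\lambda := \E\, \rho_\lambda(g_{xy})$. We use the Euclidean norm for vectors and the operator norm for matrices.

\begin{claim} \label{cl:norm}
$\|M_\lambda\|^2 \le 1 - (1 - r_\lambda)/18$.
\end{claim}

\begin{proof}
Let $v$ be a unit vector, and write $vf$ for $v \rho_\lambda(f)$. Put $\eta := \E \| v t_{xy} - v \|^2$. The pairs $(x,y)$ and $(y,x)$ have the same distribution, so $v M_\lambda = \E\, \frac{1}{2} (v g_{xy} + v g_{yx})$. By convexity and the parallelogram law,
\[ \| v M_\lambda \|^2 \le \E \left\| \tfrac{1}{2} (v g_{xy} + v g_{yx}) \right\|^2 = 1 - \tfrac{1}{4} \E \| v g_{xy} - v g_{yx} \|^2 = 1 - \frac{\eta}{4}, \]
where the last step applies the unitary matrix $\rho_\lambda(g_{yx}^{-1})$.

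Now let $\tau := t_{xy} t_{yz} t_{zx}$. We have
\[ v\tau - v = (v t_{xy} - v) t_{yz} t_{zx} + (v t_{yz} - v) t_{zx} + (v t_{zx} - v), \]
and hence
\[ \| v\tau - v \|^2 \le 3 \left( \| v t_{xy} - v \|^2 + \| v t_{yz} - v \|^2 + \| v t_{zx} - v \|^2 \right). \]
The right-hand side has expectation $9\eta$. By Lemma \ref{le:triangle}, $\tau$ is a uniformly random transposition, so the left-hand side has expectation $2 - 2 r_\lambda$. Thus $\eta/4 \ge (1 - r_\lambda)/18$.
\end{proof}

If $\lambda_1 = m - j$, then Claim \ref{cl:norm} and \eqref{eq:ratio} yield
\[ \|M_\lambda\|^N \le \exp\left( - \frac{jN}{36(m-1)} \right) \le (2m^2)^{-j}. \]
The regular character $\sum_\lambda d_\lambda \tr\, \rho_\lambda(f)$ equals $m!$ when $f$ is the identity, and vanishes otherwise. Evaluate it at $f = g_{x_1 y_1} \cdots g_{x_N y_N} g^{-1}$ and take expectations. By independence and \eqref{eq:dimensions},
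\begin{align*}
m! \Pr\left( g_{x_1 y_1} \cdots g_{x_N y_N} = g \right)
&= \sum_{\lambda} d_\lambda \tr\left( M_\lambda^N \rho_\lambda(g^{-1}) \right) \\
&\ge 1 - \sum_{\lambda \ne (m)} d_\lambda^2 \|M_\lambda\|^N \\
&\ge 1 - \sum_{j \ge 1} \frac{1}{2^j j!} = 2 - \sqrt{e} > \frac{1}{3}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The lower bound in \eqref{eq:main} follows from Lemma \ref{le:parameters}. For the upper bound, let $\alpha \in \Sing_n$, and take $\beta$ as in Lemma \ref{le:kernel}. Choose $x \notin \Ima(\beta)$ and $y \notin \Ima(\alpha)$. Then $\beta \sigma'_x$ and $\alpha p_y^{-1}$ both map $[n]$ into $I$, and both have kernel $\ker(\alpha)$. Hence $u \beta \sigma'_x \mapsto u \alpha p_y^{-1}$ is a well-defined bijection between two subsets of $I$. Extend it to a permutation $g \in S_m$, and write $g = g_{x_1 y_1} \cdots g_{x_N y_N}$ by Lemma \ref{le:positive}. Then
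\begin{equation} \label{eq:word}
\alpha = \beta\, \sigma'_x\, (\sigma_{x_1} \kappa_{x_1 y_1}) \cdots (\sigma_{x_N} \kappa_{x_N y_N})\, \sigma_y.
\end{equation}
The length of this word is at most
\[ (n-1) k(A) + 2h(A) + N \Delta(A) \le (N + n - 1) \Delta(A), \]
and $N + n - 1 \le 36 n \ln(2n^2) + n \le 72 n \ln(2n)$. This proves \eqref{eq:main}.

By Lemma \ref{le:parameters}, $\Delta(A) \le \binom{n}{2} + 2(n-1) \le n^2$, which gives \textbf{(i)}. If $A \subseteq \Sing_n$, then $\Delta(A) \le 2n-1$, which gives \textbf{(ii)}.
\end{proof}

\subsection{Finding a word}

Lemma \ref{le:positive} does not say how to find the factorisation of $g$ used in \eqref{eq:word}. A longer one can be found efficiently, by the standard device of raising a random permutation to a power to obtain a transposition.

\begin{theorem} \label{th:algorithm}
There is a randomised algorithm which, given a set $A$ covering $\Sing_n$ and $\alpha \in \Sing_n$, returns a word over $A$ of length $O(n^6 \log n)$ with value $\alpha$. Its expected running time is polynomial in $n$ and $|A|$.
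\end{theorem}

\begin{proof}
We may assume that $n \ge 4$. The words $\sigma_x$ and $\sigma'_x$ are found by breadth-first search in $D_A$. By the proof of Lemma \ref{le:parameters}, a shortest word merging exactly $\{x,y\}$ consists of permutations followed by one singular letter, so it is found by breadth-first search on $2$-subsets. We can therefore compute the $\kappa_{xy}$, and also $\beta$ and $g$ from the proof of Theorem \ref{th:main}. It remains to factorise $g$. Call a random product as in Lemma \ref{le:positive} a \emph{sample}.

Let $s$ be the odd member of $\{m-2, m-3\}$. Consider the permutations in $S_m$ that are the product of a transposition and a disjoint $s$-cycle. They form a conjugacy class with centralisers of order at most $2m$. By Lemma \ref{le:positive}, the expected number of samples needed to meet this class is at most $6m$. The $s$-th power of such a sample is a transposition $\tau = (a\ b)$. There are $(m-2)!$ cycles of length $m$ that send $a$ to $b$, so we find one of them, say $c$, after an expected number of at most $3m^2$ further samples.

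For $\epsilon_0, \dots, \epsilon_{m-1} \in \{0,1\}$, we have
\[ \tau^{\epsilon_0} c\, \tau^{\epsilon_1} c \cdots \tau^{\epsilon_{m-1}} c = \prod_{i=0}^{m-1} (c^i \tau c^{-i})^{\epsilon_i}. \]
The conjugates $c^i \tau c^{-i}$ run in order through the transpositions of consecutive points of the cycle $c$. So one word of this form performs a pass of bubble sort, and we can compute $m-1$ such words whose product is $g$. In total we use $O(m^3)$ copies of the two samples, each of which is a word of length at most $N \Delta(A) = O(n^3 \log n)$ over $A$.
\end{proof}

\section{Other semigroups with short words} \label{sec:other}

The argument above is an instance of a general principle: short products of idempotents force short words over other generating sets. We use Green's relations, Green's lemma, Sch\"utzenberger groups and the Miller--Clifford theorem as in \cite[Chapter 2]{CP61}. In a finite semigroup, $\mathcal{J} = \mathcal{D}$; moreover, $ab \mathrel{\mathcal{J}} a$ implies $ab \mathrel{\mathcal{R}} a$, and $ab \mathrel{\mathcal{J}} b$ implies $ab \mathrel{\mathcal{L}} b$. The latter property is called \emph{stability}.

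\begin{theorem} \label{th:general}
Let $S$ be a finite semigroup generated by $A$, and let $J$ be a $\mathcal{J}$-class that meets $A$. Let $u$ and $v$ be the numbers of $\mathcal{R}$-classes and $\mathcal{L}$-classes in $J$. If every element of $J$ is a product of at most $d$ idempotents of $J$, then, for all $\alpha \in J$,
\[ \ell(A,\alpha) \le (u+v) (3 + 12 d \ln |J|). \]
\end{theorem}

We first need a substitute for Lemma \ref{le:positive} that holds in any finite group. Bounds of the following kind are due to Babai \cite{B06} (see also Skresanov \cite{Sk23}); we include a proof by the usual expansion argument.

\begin{lemma} \label{le:directed}
Let $G$ be a finite group, $X \subseteq G$ and $d \ge 1$. If every element of $G$ is a product of at most $d$ elements of $X \cup X^{-1}$, then every element of $G$ is a product of at most $2 + 6d \ln|G|$ elements of $X$.
\end{lemma}

\begin{proof}
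Let $B_t$ be the set of products of at most $t$ elements of $X$, including the identity. Suppose that $|B_t| \le |G|/2$, and put $\delta(g) := |B_t g \setminus B_t|$. Then $\delta(gg') \le \delta(g) + \delta(g')$ and $\delta(g^{-1}) = |B_t \setminus B_t g| = \delta(g)$. The average of $\delta$ over $G$ is $|B_t| (1 - |B_t|/|G|) \ge |B_t|/2$. Hence $\delta(x) \ge |B_t|/(2d)$ for some $x \in X$, and
\[ |B_{t+1}| \ge \left( 1 + \frac{1}{2d} \right) |B_t| \ge e^{1/(3d)} |B_t|. \]
It follows that $|B_t| > |G|/2$ for $t = \lceil 3d \ln|G| \rceil$. For this $t$, the set $B_t$ meets $g B_t^{-1}$ for every $g \in G$, so $B_{2t} = G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Fix $c \in A \cap J$, with $\mathcal{R}$-class $R$ and $\mathcal{L}$-class $L$, and put $H := R \cap L$. List the $\mathcal{R}$-classes and $\mathcal{L}$-classes of $J$ as $R_1, \dots, R_u$ and $L_1, \dots, L_v$.

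\begin{claim}
There are words $x_i$ of length at most $u-1$ and $y_j$ of length at most $v-1$ such that $x_i c \in R_i \cap L$ and $c y_j \in R \cap L_j$, for all $i \in [u]$ and $j \in [v]$.
\end{claim}

\begin{proof}
The set $R \cap L_j$ is nonempty, so there is a shortest word $y_j = a_1 \cdots a_l$ with $c y_j \in R \cap L_j$. All the elements $c a_1 \cdots a_s$, for $0 \le s \le l$, lie in $R$. Suppose that two of them, with indices $s < s'$, are $\mathcal{L}$-related. Since $\mathcal{L}$ is a right congruence, $c a_1 \cdots a_s a_{s'+1} \cdots a_l$ lies in $L_j$, and by stability it lies in $R$. This contradicts minimality, so $l \le v-1$. The words $x_i$ are obtained dually.
\end{proof}

Let $G$ be the Sch\"utzenberger group of $H$. It consists of the permutations of $H$ induced by right multiplication by those $s \in S^1$ with $cs \in H$, and it acts regularly on $H$. Write $c^g$ for the image of $c$ under $g \in G$. By Green's lemma, each element of $R_i \cap L_j$ has the form
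\[ [i,g,j] := x_i\, c^g\, y_j \]
for a unique $g \in G$.

By the Miller--Clifford theorem and stability, $[i,g,j][i',g',j']$ lies in $J$ if and only if $L_j \cap R_{i'}$ contains an idempotent. In that case, the same theorem gives $(c y_j)(x_{i'} c) \in H$. So the word $y_j x_{i'} c$, of length less than $u+v$, induces an element $q_{ji'} \in G$. If $g'$ is induced by $s$, then
\begin{equation} \label{eq:Rees}
[i,g,j][i',g',j'] = x_i\, c^g\, (y_j x_{i'} c)\, s\, y_{j'} = [i, g q_{ji'} g', j'].
\end{equation}
Let $X$ be the set of all the $q_{ji}$ that are defined. We now use the description of products of idempotents by sandwich entries, as in Graham \cite{G68}. By \eqref{eq:Rees}, the idempotents of $J$ are the elements $[i, q_{ji}^{-1}, j]$. Each $[i,g,j]$ is a product of at most $d$ of them, and all the partial products lie in $J$. By \eqref{eq:Rees} again, each $g \in G$ is a product of at most $2d-1$ elements of $X \cup X^{-1}$.

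By Lemma \ref{le:directed}, each $g \in G$ is a product of at most $2 + 12 d \ln|G|$ elements of $X$. It is therefore induced by a word $w$ of length at most $(u+v)(2 + 12 d \ln|G|)$. Since $[i,g,j] = x_i c w y_j$ and $|G| \le |J|$, the theorem follows.
\end{proof}

For the definitions of the Brauer and partition monoids and their Green's relations, see \cite{EG17}.

\begin{corollary}
Let $S$ be the partial transformation monoid, the Brauer monoid or the partition monoid of degree $n$, and let $A$ be any generating set of $S$. Then $\ell(A,\alpha) = O(n^5 \log n)$ for every non-unit $\alpha \in S$, with an absolute implied constant.
\end{corollary}

\begin{proof}
In each case the $\mathcal{J}$-classes form a chain indexed by rank. Let $J$ be the class immediately below the group of units; its rank is $n-2$ in the Brauer monoid and $n-1$ in the other two. A word for an element of $J$ has a letter that is not a unit, and this letter lies in $J$. Thus $J$ meets $A$. Furthermore, $u,v \le \binom{n}{2} + n$ and $\ln|J| = O(n \log n)$.

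It suffices to show that every non-unit is a product of at most $6n$ idempotents of $J$. Indeed, Theorem \ref{th:general} then gives a word of length $O(n^4 \log n)$ for each factor.
\begin{description}
\item[Case 1:] Partial transformations. A non-unit is the restriction of some $\gamma \in \Sing_n$ to a subset of $[n]$. So it is a product of at most $n$ partial identities of rank $n-1$ followed, by Theorem \ref{th:HI}, by at most $3n/2$ arcs.

\item[Case 2:] The Brauer monoid. Maltcev and Mazorchuk \cite{MM07} proved that every non-unit is a product of at most $3n/2$ idempotents of rank $n-2$.

\item[Case 3:] The partition monoid. We count factors in East's generating set \cite{E11}. Let $f_a$ have blocks $\{a\}$ and $\{a'\}$, and let $f_{ab}$ have the block $\{a,b,a',b'\}$, all other blocks being of the form $\{z,z'\}$. These are idempotents of $J$, and $(a \to b) = f_{ab} f_a$ under the usual embedding of $T_n$. For a non-unit $\alpha$, let $\theta$ be a partial bijection that joins one upper point to one lower point in each block of $\alpha$ meeting both rows. Then $\alpha = \phi\, \theta\, \psi$, where $\phi$ and $\psi$ are products of fewer than $n$ elements $f_{ab}$ that create the partitions induced by $\alpha$ on the upper and lower rows. Since $\theta$ has rank less than $n$, it extends to some $\gamma \in \Sing_n$. It is then the product of the $f_a$ with $a$ outside its domain, followed by $\gamma$. By Theorem \ref{th:HI}, at most $n + n + 3n + n$ factors are used. \qedhere
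\end{description}
\end{proof}

\section{Generating sets with long words} \label{sec:long}

We return to transformations and compare Theorem \ref{th:main} with lower bounds. Define
\begin{align*}
\ell_{\max}^{\Sing}(n) &:= \max \{ \ell(A) : \genset{A} = \Sing_n \},\\
\ell_{\max}^{\Full}(n) &:= \max \{ \ell(A) : \genset{A} = T_n \} = \max\{ \ell_{\max}(\alpha) : \alpha \in \Sing_n \}.
\end{align*}

\begin{theorem} \label{th:bounds}
For any $n \ge 3$,
\begin{align*}
\lfloor n^2/4 \rfloor &\le \ell_{\max}^{\Sing}(n) \le 144\, n^2 \ln(2n),\\
n(n-1)/2 &\le \ell_{\max}^{\Full}(n) \le 72\, n^3 \ln(2n).
\end{align*}
In particular, the largest diameter of $\Sing_n$ over all its generating sets is $n^{2 + o(1)} = (\log |\Sing_n|)^{2 + o(1)}$.
\end{theorem}

\begin{proof}
The upper bounds are in Theorem \ref{th:main}, and the second lower bound follows from Theorem \ref{th:constants}. For the first, we use an example and a counting argument from \cite{CCGM}. Take the tournament on $[n]$ with edges $(i,i+1)$ for $i < n$, and $(i,j)$ for $i > j+1$. It is strong, so its arcs generate $\Sing_n$ by Howie's theorem \cite{H78}. Put $s := \lfloor n/2 \rfloor$, and choose $\alpha \in \Sing_n$ with $i\alpha = n - s + i$ for all $i \in [s]$. Every prefix $\omega$ of a word for $\alpha$ is injective on $[s]$. Hence the next arc moves at most one of the points $1\omega, \dots, s\omega$, and it raises their sum by at most $1$. The whole word raises this sum by $s(n-s) = \lfloor n^2/4 \rfloor$.
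\end{proof}

Lowering the exponent $3$ would have consequences for the symmetric group itself.

\begin{lemma} \label{le:transposition}
If a generating set $B$ of $S_n$ contains a transposition, then $\ell(B,g) \le \ell_{\max}^{\Full}(n)$ for every $g \in S_n$.
\end{lemma}

\begin{proof}
Say $(1\ 2) \in B$. The set $B \cup \{ (1 \to 2) \}$ generates $T_n$; take a shortest word over it for $(1 \to 2) g$. Every prefix maps $I_1$ bijectively onto some $I_x$. If the next letter is $(1 \to 2)$, it must be injective on $I_x$, so $x \in \{1,2\}$. This letter acts as the identity on $I_1$, and as $(1\ 2)$ on $I_2$. Delete each occurrence or replace it by $(1\ 2)$, accordingly. The result is a word over $B$ that agrees with $g$ on $I_1$, and hence equals $g$.
\end{proof}

For generating sets of $S_n$ containing a transposition, the best general bound known to us is $O(n^3)$, even when inverses are allowed. Nevertheless, we know of no example that exceeds the order of the lower bounds in Theorem \ref{th:bounds}.

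\begin{conjecture}
Both $\ell_{\max}^{\Sing}(n)$ and $\ell_{\max}^{\Full}(n)$ are $\Theta(n^2)$.
\end{conjecture}

\end{document}
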